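# A short proof of the simplicity criterion for forest-skein groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brothier and Seelig characterised simplicity of the derived subgroups of forest-skein groups by faithfulness of the canonical action. We give a short, self-contained proof that treats the types $F$, $T$ and $V$ together. The groups act on a set of self-embeddings of the canonical space, and every normal subgroup that acts non-trivially is transitive on this set. Simplicity then follows because permutations with disjoint supports commute.

## 1. Introduction

Let $\mathcal F$ be an Ore forest-skein category, with groups $G\le G^T\le G^V$. Let $K_o,K_\omega\lhd G$ consist of the elements acting trivially near the left and right end, respectively, of the canonical space, and put $K=K_o\cap K_\omega$. The definitions are recalled in §2. We write $H'$ for the derived subgroup of $H$.

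**Theorem 1** (Brothier–Seelig [BS, Theorem A]). *The following are equivalent.*

1. *The action $G\curvearrowright G^T/G$ is faithful.*
2. *One (respectively, each) of $K'$, $(G^T)'$, $(G^V)'$ is simple.*

*The following are also equivalent.*

3. *The action $G\curvearrowright G^T/G$ is faithful, and $G/K_o$ and $G/K_\omega$ are abelian.*
4. *$G'$ is simple.*

We prove it in the following form, which also contains the sharper statements [BS, Theorems 3.5, 3.7 and 3.10]. Throughout, $(\Gamma,L)$ is any one of the pairs
$$(G,K),\qquad (G^T,G^T),\qquad (G^V,G^V).$$

**Theorem 2.** *If $G\curvearrowright G^T/G$ is faithful, then:*

* **(i)** *$L'\neq1$, and every non-trivial subgroup of $\Gamma$ normalised by $L'$ contains $L'$;*
* **(ii)** *$G'\cap K=K'$.*

*If it is not faithful, then:*

* **(iii)** *no group $\Lambda$ with $K'\le\Lambda\le G^V$ is simple.*

*Deduction of Theorem 1.* Parts (i) and (iii) give (1)⇔(2). If (3) holds, then $G'\le K$, so $G'=K'$ by (ii), and this group is simple by (i). If (4) holds, the action is faithful by (iii). Then $1\ne K'\lhd G'$, so $G'=K'\le K_o\cap K_\omega$, which gives (3). ∎

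### Previous work

The only proof of Theorem 1 that I know is the one in [BS]; the theorem is used in the sequels [BS2, BS3]. That proof follows G. Higman [H] and Epstein [E], working on a profinite completion of $G^T/G$. It imports Higman's simplicity criterion from [KKL] and establishes compact-open transitivity successively for $K$, $K'$ and $(G^T)'$. The types $T$ and $V$ need a separate argument, with a fragmentation lemma and triply nested commutators.

The general criteria of Gal–Gismatullin [GG] and Garrido–Reid [GR] can replace parts of (1)⇒(2), once their hypotheses are verified. They too rest on double commutator arguments.

### What is new

The new contribution is the proof of (i). Instead of moving subsets of the canonical space $Q$, we move *embeddings* $Q\to Q$. A subgroup that is transitive on these can undo any given element, pointwise, on the image of any given embedding. Transitivity passes to normalised subgroups by a connectedness argument (Lemma 4), and it forces quotients to be abelian (Lemma 6).

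One argument thus covers all three types. It needs no topology, no fragmentation lemma, no commutator identity, no imported simplicity criterion and no fact about Thompson's groups. From [B, BS] we take only the definitions of the groups and their action.

Two classical ideas are used. Lemma 4 is an orbital graph argument in the style of D. G. Higman [DH]. Lemma 6 is a Frattini argument, as in Iwasawa's criterion [I]. The proofs of (ii) and (iii) shorten those of [BS], from which I take the ideas of copying $G$ into a cone and of sliding a kernel element from one leaf to the next.

Section 5 is a complement on the categorical characterisation [BS, Theorem B]. It is not needed for Theorem 1.

## 2. Definitions

**Trees.** A *tree* of $\mathcal F$ is a finite rooted planar binary tree with interior vertices coloured from a non-empty set, taken modulo skein relations. Each relation replaces a subtree by another with the same number of leaves. We write $|t|$ for the number of leaves of $t$ and $I$ for the one-leaf tree. We fix a two-leaf tree $Y$.

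A *forest* is a finite list $f=(f^1,\dots,f^n)$ of trees. If $n=|t|$, then $tf=t(f^1,\dots,f^n)$ is obtained by grafting $f^j$ on leaf $j$ of $t$, for each $j$. We say that $tf$ *refines* $t$. The category is *Ore* if $tf=th$ implies $f=h$, and any two trees have a common refinement.

**Groups.** The elements of $G^V$ are classes $[t,\pi,s]$, where $|t|=|s|$ and $\pi$ is a permutation of $\{1,\dots,|s|\}$. One *expands* a triple by grafting, for each $j$, the same tree on leaf $j$ of $s$ and on leaf $\pi(j)$ of $t$. Two triples are equivalent if they have a common expansion. The product is given by $[t,\pi,s][s,\sigma,r]=[t,\pi\sigma,r]$.

The subgroup $G^T$ is obtained by allowing only cyclic rotations $\pi$, and $G$ consists of the elements $[t,s]:=[t,1,s]$. Thus $[t,s]=1$ if and only if $tf=sf$ for some $f$. By expanding twice, we can make both trees of a triple refine any given tree.

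**The canonical action.** Identify leaf $j$ of $t$ with the leftmost leaf of $f^j$ in $tf$. These identifications preserve the strict order of leaves, so the direct limit $Q$ of the leaf sets is linearly ordered. Write $\langle t,j\rangle\in Q$ for the class of leaf $j$ of $t$. The least point is $o=\langle I,1\rangle$. The group $G^V$ acts on $Q$ by
$$[t,\pi,s]\langle s,j\rangle=\langle t,\pi(j)\rangle .$$
An element is *supported in* $A\subseteq Q$ if it fixes every point outside $A$.

**Leaf maps.** Leaf $j$ of $t$ defines a *leaf map* $t_j\colon Q\to Q$. It sends $\langle z,l\rangle$ to the $l$th leaf of a copy of $z$ grafted on leaf $j$ of $t$. The images $t_jQ$ are the *cones* of $t$. For Thompson's groups, $Q$ is the set of dyadic rationals in $[0,1)$, and $t_j$ is the affine map onto the $j$th interval of the subdivision $t$.

Writing composition as juxtaposition, we have three rules.

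* **(L1)** Leaf maps are injective, and the cones $t_1Q<\dots<t_{|t|}Q$ partition $Q$. Any two distinct points lie in different cones of some tree.
* **(L2)** The leaf maps of $t(f^1,\dots,f^n)$ are the maps $t_jf^j_l$, in lexicographic order of $(j,l)$.
* **(L3)** If $g=[t,\pi,s]$, then $gs_j=t_{\pi(j)}$ for all $j$.

For (L1), represent any two given points as leaves of one tree $z$. If they are distinct, they lie in different cones of $z$, as $\langle z,l\rangle=z_l(o)$. Grafting $z$ on every leaf of $t$ shows injectivity and the order of the cones. The cones cover $Q$ because every point is a leaf of a refinement of $t$. Rule (L2) is associativity of grafting. Rule (L3) is the definition of the action, applied to expansions of $(t,\pi,s)$.

**The terms in Theorem 1.** Since $[t,\pi,s]o=\langle t,\pi(1)\rangle$, the group $G^T$ is transitive on $Q$, and the stabiliser of $o$ is $G$. So $Q\cong G^T/G$. By (L1) and (L3), an element of $G^V$ that acts trivially has $\pi=1$. Hence $G$ is faithful on $G^T/G$ if and only if $G^V$ is faithful on $Q$.

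The group $K_o$ consists of the elements of $G$ that fix pointwise the first cone of some tree. The group $K_\omega$ is defined likewise with last cones. Both are normal in $G$ by (L3).

This agrees with [BS], where these groups are defined by the continuous extension of the action to $\mathfrak C=\varprojlim_t\operatorname{Leaf}(t)$. Indeed, $t_jQ$ is dense in the basic open subset of $\mathfrak C$ given by leaf $j$ of $t$. The basic open sets given by first and last leaves form neighbourhood bases of the two endpoints of $\mathfrak C$.

**Two observations about $K$.** Fix a three-leaf tree $w$, and let $e=w_2$ be its middle leaf map. Define a homomorphism
$$\eta\colon G\to K,\qquad \eta[t,s]=[w(I,t,I),\,w(I,s,I)].$$

* **(K1)** The element $\eta(g)$ is supported in $eQ$, and $\eta(g)e=eg$.
* **(K2)** Each $k\in K$ is supported in $geQ$ for some $g\in G$.

The first follows from (L2) and (L3). For the second, choose $t$ with $|t|\ge3$ whose first and last cones are fixed pointwise by $k$. Take $g=[t,w(I,z,I)]$, where $|z|=|t|-2$. Then $geQ$ is the union of the remaining cones of $t$.

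## 3. The action on embeddings

Call a leaf map $t_i$ *inner* if $1<i<|t|$. Call $(t_i,t_j)$ a *spaced pair* if $1<i$ and $i+1<j<|t|$.

The group $G$, acting by composition on the left, carries any inner leaf map to any other, and any spaced pair to any other. To see this, graft copies of $Y$ on unmarked leaves until the two trees have equally many leaves, with the marked leaves in the same positions. This does not change the marked leaf maps. Now apply (L3).

Let $\Omega=\Gamma e$ be the $\Gamma$-orbit containing the inner leaf maps. It is a set of injections $Q\to Q$. Let $E\subseteq\Omega\times\Omega$ be the $\Gamma$-orbit containing the spaced pairs. We make $\Omega$ a graph by calling $u$ and $v$ *adjacent* if $(u,v)$ or $(v,u)$ lies in $E$.

**Lemma 3.** *For distinct $u,v\in\Omega$ there is a leaf map $c$ such that $uc$ and $vc$ are adjacent. The graph $\Omega$ is connected.*

*Proof.* Translating by $\Gamma$, we may assume that $u=e$ and $v=ge$. Then $g$ moves some point $x\in eQ$. Choose a refinement $r$ of $w$ with $x\in r_iQ$, $gx\in r_jQ$ and $i\ne j$. Write $g=[t,\pi,s]$ with both $s$ and $t$ refining $r$.

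Let $d$ be the leaf map of $s$ whose cone contains $x$. Then $gd$ is the leaf map of $t$ whose cone contains $gx$. By (L2), there are leaf maps $c_0,c_1,c_2$ with
$$d=ec_0=r_ic_1,\qquad gd=r_jc_2 .$$
Put $c=c_0e$. Then $uc=r_ic_1e$ and $vc=r_jc_2e$. Since $i\ne j$, these are the middle leaf maps of two disjoint copies of $w$ in one refinement of $r$. So they form a spaced pair in some order.

For connectedness, it now suffices to join any $u\in\Omega$ to $uc$, for any leaf map $c$. Take a spaced pair $(a,b)$, and write $u=ha$ with $h\in\Gamma$. By (L2), the pair $(ac,b)$ is also spaced. Hence $hb$ is adjacent to both $u$ and $uc$. ∎

From now on, *transitive* means transitive on $\Omega$.

**Lemma 4.** *Let $H,N\le\Gamma$. Suppose that $H$ is transitive and normalises $N$, and that $N$ acts non-trivially on $Q$. Then $N$ is transitive.*

*Proof.* If $(a,b)$ is a spaced pair, then so is $(ea,eb)$, by (L2). Therefore
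$$E=\Gamma\cdot(ea,eb)=\{(ua,ub):u\in\Omega\},$$
and so $H$ is transitive on $E$.

Choose $n\in N$ acting non-trivially. It moves some point $\langle t,j\rangle\neq o$. Here $j>1$, so this point lies in the image of the inner leaf map $u=t_jY_1$. Thus $nu\ne u$. By Lemma 3, $uc$ and $nuc$ are adjacent for some $c$.

So one edge has both ends in the same $N$-orbit. Since $H$ permutes the $N$-orbits and is transitive on edges, every edge has this property. As $\Omega$ is connected, there is only one $N$-orbit. ∎

**Corollary 5.** *The groups $L$, $L'$ and $L''$ are transitive. In particular, they act non-trivially on $Q$.*

*Proof.* If $L=\Gamma$, it is transitive by definition. The group $K\lhd G$ acts non-trivially by (K1), since $G$ does. So it is transitive by Lemma 4.

Now let $H$ be transitive, and choose $g,h\in H$ with $ge=eY_1$ and $he=eY_2$. Then $ghe=eY_1Y_2$ and $hge=eY_2Y_1$ have disjoint images. Hence $H'$ acts non-trivially, and it is transitive by Lemma 4. ∎

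So far we have not used faithfulness.

**Lemma 6.** *Suppose that the action on $Q$ is faithful. If $N\le\Gamma$ is transitive and is normalised by $H\le L$, then $H'\le N$.*

*Proof.* Let $g,h\in H$. We first find $m\in N$ and $u\in\Omega$ such that $mh$ is supported in $uQ$.

If $L=K$, take $m=1$ and use (K2). Otherwise $Y_1,Y_2\in\Omega$, because rotations of the leaves of $Y(I,Y)$ and $Y(Y,I)$, respectively, carry them to inner leaf maps. In that case choose $m\in N$ with $mhY_1=Y_1$, and take $u=Y_2$.

Next choose $n\in N$ with $ngu=u$. Then $ng$ fixes $uQ$ pointwise. So $ng$ and $mh$ have disjoint supports, and they commute by faithfulness. Hence $g$ and $h$ commute in $HN/N$. ∎

## 4. Proof of Theorem 2

**Part (i).** By Corollary 5, $L'\ne1$ and $L''$ is transitive. Lemma 6, with $H=L$ and $N=L''$, gives $L'=L''$.

Let $1\ne N\le\Gamma$ be normalised by the transitive group $L'$. By faithfulness and Lemma 4, $N$ is transitive. By Lemma 6, $N\ge L''=L'$. ∎

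**Part (ii).** Take $\Gamma=G$. Clearly $K'\le G'\cap K$. Conversely, let $k\in G'\cap K$. By (K2), $k$ is supported in $uQ$ for some $u=ge$. By (K1), $eu=\eta(g)ee$ also lies in $\Omega$. Since $K$ is transitive, there is $h\in K$ with $hu=eu$.

Thus $h$ and $e$ agree on the $k$-invariant set $uQ$. It follows that both $hkh^{-1}$ and $\eta(k)$ send $ex$ to $ekx$ for $x\in uQ$, and fix all other points. By faithfulness,
$$hkh^{-1}=\eta(k)\in\eta(G')\le K'.$$
Hence $k\in K'$. ∎

**Part (iii).** By Corollary 5, $K'$ acts non-trivially on $Q$. So it suffices to find a non-identity element of $K'$ that acts trivially. The kernel of the action of $\Lambda$ is then a proper non-trivial normal subgroup.

Let $1\neq[p,q]\in G$ act trivially. Take a five-leaf tree $z$, and put
$$t=z(I,Y,I,I,I),\qquad s=z(I,I,I,Y,I),\qquad k=[t,s].$$
Then $k\in K$, since it fixes the first and last cones of $z$ pointwise.

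For a six-leaf tree $r$, abbreviate $r(I,I,x,y,I,I)$ to $r\{x,y\}$. The middle leaf of $z$ is leaf $3$ of $s$ and leaf $4$ of $t$. So we have
$$h:=[z(I,I,p,I,I),\,z(I,I,q,I,I)]=[s\{p,I\},s\{q,I\}]=[t\{I,p\},t\{I,q\}].$$
The trees $p$ and $q$ have the same leaf maps. Therefore $h$ acts trivially, by (L2) and (L3), and in particular $h\in K$. So $khk^{-1}h^{-1}$ lies in $K'$ and acts trivially.

Since $khk^{-1}=[t\{p,I\},t\{q,I\}]$, we have
$$khk^{-1}h^{-1}=[t\{p,q\},t\{q,q\}]\,[t\{q,q\},t\{q,p\}]=[t\{p,q\},t\{q,p\}].$$
If this were $1$, then $t\{p,q\}f=t\{q,p\}f$ for some forest $f$. Cancel $t$ on the left and compare the third trees of the resulting forests. As $|p|=|q|$, this gives $p\tilde f=q\tilde f$, where $\tilde f=(f^3,\dots,f^{|p|+2})$. That contradicts $[p,q]\ne1$. ∎

This completes the proofs of Theorems 1 and 2.

## 5. Complement: the categorical characterisation

Quotients of $\mathcal F$ correspond to *congruences*: equivalence relations on trees that preserve the number of leaves and are compatible with grafting. They extend to forests tree by tree. Common refinements pass to quotients, so a quotient is Ore exactly when it is left-cancellative.

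**Proposition 7.** *The category $\mathcal F$ has no proper Ore quotient if and only if it is right-cancellative and $G\curvearrowright G^T/G$ is faithful.*

*Proof.* Write $t\approx s$ if $t$ and $s$ have the same list of leaf maps, that is, if $|t|=|s|$ and $[t,s]$ acts trivially. This is the relation $\ker\beta$ of [BS], and it is a congruence by (L2).

The leaf maps of $tf$ with image in $t_jQ$ are exactly the $t_jf^j_l$, and $t_j$ is injective. Hence $tf\approx th$ implies $f\approx h$, and $\mathcal F/{\approx}$ is Ore.

Let $\sim$ be any congruence with Ore quotient, and suppose $t\sim s$. Choose $f,h$ with $tf=sh$. Cancellation gives $f\sim h$, so $|f^j|=|h^j|$ for all $j$. Thus $\langle t,j\rangle=\langle s,j\rangle$ for all $j$. The same holds for every expansion of $(t,s)$, so $[t,s]$ acts trivially and $t\approx s$.

Therefore $\mathcal F$ has no proper Ore quotient if and only if $\approx$ is equality. Now
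$$t=s\ \Longrightarrow\ [t,s]=1\ \Longrightarrow\ t\approx s .$$
The converse of the first implication is right-cancellativity, and the converse of the second is faithfulness. ∎

For right-cancellative $\mathcal F$, this is [BS, Theorem B]. The June 2024 version of [BS] states that theorem without right-cancellativity, but the hypothesis is needed.

For an example, take two colours $a,b$ and the relations $Y_a(Y_c,I)=Y_b(Y_c,I)$ for $c\in\{a,b\}$, where $Y_c$ is the two-leaf tree of colour $c$. A tree then remembers exactly its shape and the colours of the vertices whose left child is a leaf. So this category is left-cancellative. Grafting $Y_a$ on every leaf turns any tree into an $a$-coloured one. Hence the category is Ore, and $G\le G^T$ is Thompson's pair $F\le T$, for which the action is faithful. Yet forgetting colours gives a proper Ore quotient.

Theorems 1 and 2 do not need right-cancellativity.
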